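# A Short Proof of the Neumann–Shapiro Theorem on Automatic Structures for Graphs of Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the fundamental group of a finite graph of groups with finite edge groups. Neumann and Shapiro proved that the synchronous or asynchronous automatic structures on $G$, taken up to equivalence, embed densely in the product of the corresponding sets for the conjugates of the vertex groups. We give a short, self-contained proof using the Bass–Serre tree. The same tools identify the image of the embedding and classify the biautomatic structures.

## 1. Introduction

Two automatic structures on a group $G$ are equivalent if their paths to each element stay uniformly close, up to reparameterization. Following [NS1], write $\mathrm S\mathfrak A(G)$ and $\mathfrak A(G)$ for the sets of classes of synchronous and asynchronous automatic structures, and $\mathrm{BS}\mathfrak A(G)$ and $\mathrm B\mathfrak A(G)$ for their biautomatic counterparts.

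These sets were studied for abelian groups in [NS1] and for geometrically finite hyperbolic groups in [NS2]. For graphs of groups, the existence of automatic structures is treated in [BGSS], [S] and [HHRS]. When the edge groups are finite, Neumann and Shapiro [NS3, Theorem 3.9] proved much more. Let $\mathcal H$ be the set of conjugates of vertex groups. Then every $H\in\mathcal H$ is rational in every structure on $G$, and the restriction maps
$$\mathfrak A(G)\to\prod_{H\in\mathcal H}\mathfrak A(H),\qquad \mathrm S\mathfrak A(G)\to\prod_{H\in\mathcal H}\mathrm S\mathfrak A(H)$$
are injective with dense image. We reprove this as Theorem 3.2.

The proof in [NS3] is the only earlier one we know. It rewrites a given language so that its words display the graph-of-groups normal form, and obtains injectivity from a classification of all structures by "regular deployments". The synchronous case needs a further construction. Density is proved by repeatedly covering and modifying a "$\mathcal Y$-graph" while preserving actions of the edge groups.

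Our proof needs no rewriting, prior classification, coverings or equivariance conditions. Each edge of the tree determines a finite subset of $G$, its *gate*, and a path that crosses the edge must pass near the gate (Lemma 3.1). Rationality and injectivity can then be proved on the languages as given. For density we choose a single route to each vertex of the tree. Paths to nearby points then coincide up to one vertex, where they are compared in a single vertex language. This handles the synchronous and asynchronous cases together, and any finite set of vertex structures can be prescribed in one step (Section 4).

Several ingredients are borrowed, although all are proved below.

- The exchange of prefixes used for injectivity is adapted from the proof of [NS2, Theorem 3.1], where it is applied along horospheres.
- The passage from quasiconvexity to an induced structure is due to Gersten and Short [GS].
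- Lemma 2.1(1) is from [BGSS], and Lemma 2.2 is the word-difference construction of [ECHLPT].
- Least coset representatives are used in [BGSS] and [NS3]. Recording the states reached near a point, and describing structures by graphs labelled with rational sets, are also ideas of [NS3]. Our *plans* are a pared-down form of its $\mathcal Y$-graphs.

The last section is not needed for Theorem 3.2. It describes the image of restriction and shows that every class comes from a plan, in place of the classifications by deployments and $\mathcal Y$-graphs. It also recovers two further results of [NS3]. A class is synchronous exactly when all its restrictions are (Theorem 5.1), and biautomatic classes correspond to choices of one biautomatic class per vertex group (Theorem 5.2). We do not treat boundaries.

## 2. Background and definitions

Fix a finitely generated group $G$ with a word metric $d$, and put $|g|=d(1,g)$. An *alphabet* is a finite subset of $G$, possibly containing $1$. A word $w$ has a value $\overline w\in G$. For a language $R$ and a set $S\subset G$, put
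$$R(S)=\{w\in R:\overline w\in S\}.$$
We freely use the usual closure properties of regular languages.

A *path* is a finite sequence in $G$. We identify a word with the path formed by the values of its prefixes, so a language is a set of paths starting at $1$. The group acts on paths by left translation.

Two paths *$K$-fellow travel* if repeating some terms of each turns them into sequences of equal length whose corresponding terms are within distance $K$. They do so *synchronously* if only the last terms need be repeated. Both relations are transitive, with the constants adding. For paths with bounded steps, both survive the addition or removal of boundedly many steps at either end. Asynchronous $K$-fellow travelling is preserved by concatenation, with the same $K$.

*Definition.* An *asynchronous automatic structure* on a subgroup $H\le G$, or briefly a *structure*, is a regular language $L$ over an alphabet in $H$, with $\overline L=H$, that has the following property. For each $r$ there is a $K$ such that paths of $L$ whose terminal points are within distance $r$ $K$-fellow travel.

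The structure is *synchronous* if they do so synchronously. It is *asynchronously biautomatic* if the property extends to pairs of $H$-translates of paths of $L$ whose initial points are also within distance $r$. It is *biautomatic* if such pairs fellow travel synchronously.

*Convention.* As in [NS3], evaluation is finite-to-one on every structure. If it is one-to-one, the structure *has uniqueness*.

These are the usual notions, since $d$ and a word metric on $H$ are both left invariant and have the same bounded subsets of $H$. As in [NS1], we allow all alphabets at once.

Say that a set of paths $\Gamma$ *follows* a set of paths $\Delta$ if, for some $K$, every path of $\Gamma$ $K$-fellow travels a path of $\Delta$. Transitivity gives:

$(*)$ *If $\Gamma$ and $\Gamma'$ follow the same structure, then for each $r$ there is a $K$ such that paths of $\Gamma$ and $\Gamma'$ whose terminal points are within distance $r$ $K$-fellow travel.*

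Structures $L,L'$ on $H$ are *equivalent* if $L\cup L'$ is a structure. By $(*)$, this holds exactly when one follows the other. We write $[L]$ for the class of $L$.

Replacing each letter $a$ by $gag^{-1}$ turns $L$ into a structure ${}^gL$ of the same kind on $gHg^{-1}$. This operation respects equivalence. The paths of ${}^gL$ are pointwise within $|g|$ of those of the translate $gL$. So, by $(*)$, a structure on $H$ is asynchronously biautomatic exactly when its class is fixed by $H$.

For each structure $L$, fix a deterministic automaton in which every state lies on an accepting path. For a state $\xi$, let $P_\xi$ be the regular language of words leading from the start state to $\xi$. Choose $x_\xi\in P_\xi$, and a word $z_\xi$ leading from $\xi$ to an accept state. An *$L$-segment* is a subpath of a path of $L$.

**Lemma 2.1.** *Let $L$ be a structure.*

1. *For each $r$, only finitely many subwords $y$ of words of $L$ satisfy $|\overline y|\le r$.*
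2. *The set of $L$-segments that start in a given ball follows $L$.*

*Proof.* If $y$ leads from $\xi$ to $\eta$ and $|\overline y|\le r$, then $x_\xi yz_\eta$ is a word of $L$ with value in a fixed ball. There are finitely many such words, which proves (1).

In (2), let $y$ label the segment and let $x$ be the prefix preceding it. Then $xyz_\eta\in L$ for some $\eta$, and $x$ has bounded length by (1). ∎

**Lemma 2.2.** *If regular languages $R$ and $R'$ follow the same structure, then $R(\overline{R'})$ is regular.*

*Proof.* Take $K$ from $(*)$ with $r=0$. Form a nondeterministic automaton with states $(\xi,\xi',\delta)$, where $\xi,\xi'$ are states of automata for $R,R'$ and $\delta\in G$ satisfies $|\delta|\le K$. Let each of $a,a'$ be a letter or the empty word. Whenever both triples are states, include a transition labelled $a$,
$$(\xi,\xi',\delta)\longrightarrow(\xi a,\ \xi'a',\ a^{-1}\delta a').$$
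Start at the two start states with $\delta=1$, and accept at pairs of accept states with $\delta=1$. This accepts the words of $R$ that $K$-fellow travel a word of $R'$ with the same value. By the choice of $K$, these form $R(\overline{R'})$. ∎

A set $S\subset H$ is *$L$-rational* if $L(S)$ is regular. The $L$-rational sets form a Boolean algebra containing the finite sets. By Lemma 2.2, they depend only on $[L]$.

**Lemma 2.3.** *Let $L$ be a structure on $H$ and let $F\le H$ be finite. Some regular $N\subset L$ maps bijectively to $H/F$. Hence $H/F$ has an $L$-rational transversal, and $L$ contains a structure with uniqueness.*

*Proof.* Order words as in a dictionary. Let $N$ consist of the words $w\in L$ that come first in the finite set $L(\overline wF)$.

For a letter $a$, let $Y_a$ be the set of words that are empty or begin with a letter preceding $a$. A word $w\in L$ lies outside $N$ exactly when it can be written $w=xaz$ so that $xy\in L(\overline wF)$ for some $y\in Y_a$. This condition involves $x$ only through the state $\xi$ that it reaches. Therefore
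$$L-N=\bigcup_{\xi,a}P_\xi\,a\,\{z:\ x_\xi az\in L(\overline{R_{\xi,a}})\},\qquad R_{\xi,a}=(L\cap x_\xi Y_a)F,$$
where $F$ is treated as a set of letters. Each $R_{\xi,a}$ is regular and follows $L$, so $N$ is regular by Lemma 2.2. The same lemma shows that $\overline N$ is rational. For the last assertion, take $F=\{1\}$. ∎

## 3. Trees with finite edge stabilizers

From now on, $G$ is the fundamental group of a finite graph of groups with finite edge groups. By Bass–Serre theory [Se], $G$ acts on a tree $T$ with finitely many orbits of vertices and edges. The edge stabilizers $G_e$ are finite, and the vertex stabilizers $G_v$ are the conjugates of the vertex groups. Edges are oriented: $e$ runs from $\partial_0e$ to $\partial_1e$, and its reverse is $e^{-1}$.

A group that fixes two distinct vertices is finite, so it has just one class of structures. Products over $\mathcal H$ may therefore be indexed by the vertices of $T$.

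Choose one *standard* vertex in each orbit, and call one of them $o$. In each orbit of oriented edges, choose one standard edge, starting at a standard vertex. We use capital letters for standard vertices and edges. For a standard edge $E$, write
$$\partial_1E=t_EV_E$$
with $t_E\in G$ and $V_E$ standard.

For $v$ in the orbit of $V$ and $e$ in the orbit of $E$, put
$$X_v=\{g:gV=v\},\qquad X_e=\{g:gE=e\}.$$
Left translation permutes these cosets as it permutes the vertices and edges. Each $g$ lies in $X_{go}$ and in only finitely many other $X_v$. The finite set $X_e$ is the *gate* of $e$. It satisfies
$$X_e\subset X_{\partial_0e},\qquad X_et_E\subset X_{\partial_1e}.$$

**Lemma 3.1.** *For each $r$ there is a $D$ with the following properties. Let $e_1\dots e_n$ be any geodesic $[v,v']$ in $T$.*

1. *If $g\in X_v$, $g'\in X_{v'}$ and $d(g,g')\le r$, then $n\le D$, and the gates of all the $e_i^{\pm1}$ lie in the $D$-ball about $g$.*
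2. *A path from $X_v$ to $X_{v'}$ with steps of size at most $r$ can be cut into $n+1$ consecutive, possibly trivial, pieces so that the gates of $e_i^{\pm1}$ lie in the $D$-ball about the $i$-th cut point.*

*Proof.* In (1), translate $g$ to $1$. This leaves finitely many possibilities for $g'$, hence for $v$ and $v'$, and every gate is finite.

In (2), let the path be $g_0,\dots,g_k$. Join $v,g_0o,\dots,g_ko,v'$ successively by geodesics. The resulting walk crosses $e_1,\dots,e_n$ for the first time in that order. Apply (1) to each of these geodesics. ∎

**Theorem 3.2** (Neumann–Shapiro). *Let $L$ be an asynchronous automatic structure on $G$. Every $G_v$ is $L$-rational and carries a structure $L_v$ that follows $L$. The class $[L_v]$ is uniquely determined by $[L]$. The assignment $\Phi[L]=([L_v])_v$ gives maps*
$$\mathfrak A(G)\to\prod_v\mathfrak A(G_v),\qquad \mathrm S\mathfrak A(G)\to\prod_v\mathrm S\mathfrak A(G_v).$$
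*Both are injective, and both have dense image for the product of the discrete topologies.*

*Proof of rationality.* The choice of $o$ was arbitrary, so we may assume $v=o$. Put $H=G_o=X_o$.

Let $g\notin H$ be a point on a path of $L(H)$. Let $e$ be the first edge of $[o,go]$, and pick $h\in X_e\subset H$. By Lemma 3.1(2), the path comes within $D$ of $h$ both on its way to $g$ and on its way back. By Lemma 2.1(1), the portion between these visits has bounded length. Thus all paths of $L(H)$ lie in a bounded neighborhood of $H$. They therefore lie in $HB$, where $B\ni1$ is a finite set of representatives of distinct right cosets.

Form an automaton with states $(\xi,b)$, where $\xi$ is a state for $L$ and $b\in B$. It has a transition $(\xi,b)\to(\xi a,b')$ labelled $a$ whenever $\xi a$ is defined and $bab'^{-1}\in H$. Its start and accept states are those for $L$, paired with $1$. It accepts $L(H)$, so $H$ is rational.

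Now relabel each such transition by $bab'^{-1}$, and let $L_v$ be the language accepted. The effect on a path of $L(H)$ is to move each point $hb$ to $h$. So $L_v$ is a structure on $H$ that follows $L$, and it is synchronous or biautomatic if $L$ is. By $(*)$, any two structures on $H$ that follow $L$ are equivalent. ∎

For injectivity we record which states occur near a point. Given $L$ and $D$, put
$$\theta_L(g)=\{(\xi,\delta):\ |\delta|\le D,\ g\delta\in\overline{P_\xi}\}.$$
This function takes finitely many values, and it has the following property:

$(**)$ *If $\theta_L(g)=\theta_L(g')$, then $g'g^{-1}$ translates each $L$-segment starting within $D$ of $g$ to an $L$-segment.*

Indeed, the prefix preceding the segment has some value $g\delta$. It can be exchanged for a prefix of value $g'\delta$ that reaches the same state.

*Proof of injectivity.* Suppose $\Phi[L]=\Phi[L']$. Take $D$ from Lemma 3.1 for the letters of both languages, and increase it by $\max|t_E|$. Choose a finite set $Z\subset G$ on which the pair $(\theta_L,\theta_{L'})$ takes all its values.

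Let $w\in L$ and $w'\in L'$ have the same value $g$. Cut both along $[o,go]$ as in Lemma 3.1(2). Each vertex $v$ of this geodesic gives a piece $\alpha$ of $w$ and a piece $\alpha'$ of $w'$. These start within $D$ of a common point $h\in X_v$, and end within $D$ of a common point of $X_v=hG_V$.

Choose $z\in Z$ with the same $\theta_L$ and $\theta_{L'}$ as $h$, and translate by $zh^{-1}$. By $(**)$, we obtain an $L$-segment and an $L'$-segment. They start within $D$ of $z$ and end within $D$ of a common point of $zG_V$, hence within $D+|z|$ of $G_{zV}=zG_Vz^{-1}$.

Fix $z$ and $V$. The $L$-segments obtained in this way follow $L$, by Lemma 2.1(2). Since they end near $G_{zV}$, they follow $L_{zV}$, by $(*)$. Likewise the $L'$-segments follow $L'_{zV}$. These two structures are equivalent, so $(*)$ shows that $\alpha$ and $\alpha'$ fellow travel with a constant depending only on $(z,V)$.

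There are finitely many pairs $(z,V)$. Concatenating the pieces shows that $w$ and $w'$ fellow travel with a uniform constant. Thus $[L]=[L']$. ∎

Density is proved in the next section. Note that $G$ acts on families $\sigma\in\prod_v\mathfrak A(G_v)$ by $(g\sigma)_{gv}={}^g\sigma_v$. The map $\Phi$ is equivariant, since ${}^gL_v$ follows ${}^gL$.

## 4. Plans

For a standard edge $E$, put $E^*=t_E^{-1}(E^{-1})$. This edge leaves $V_E$. After one crosses $gE$ and arrives at $gt_EV_E$, the way back is $gt_EE^*$.

*Definition.* A *plan* is a finite directed graph, whose vertices and edges we call *nodes* and *arrows*, with the following data.

- There is a start node $p_0$ with no incoming arrows, and $V_{p_0}=o$. Every other node $q$ carries a standard edge $E_q$, and we put $V_q=V_{E_q}$ and $t_q=t_{E_q}$.
- Each node $p$ carries a structure with uniqueness $M_p$ on $G_{V_p}$.
- Each arrow $p\to q$ satisfies $\partial_0E_q=V_p$ and is labelled by an $M_p$-rational set $S_{pq}\subset G_{V_p}$.

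For each $p$, we require that the edges $sE_q$, taken over all arrows $p\to q$ and all $s\in S_{pq}$, list each edge leaving $V_p$ exactly once, except that $E_p^*$ is omitted if $p\ne p_0$.

A *run* is a directed path $p_0\to\dots\to p_n$ together with elements $s_i\in S_{p_{i-1}p_i}$. Put $c_i=s_1t_{p_1}\cdots s_it_{p_i}$, with $c_0=1$. The run traces a path in $T$ with vertices $c_iV_{p_i}$ and edges $c_{i-1}s_iE_{p_i}$. The requirement says that its one-step extensions correspond bijectively to the extensions of this path that do not backtrack.

Hence each vertex $v$ is reached by exactly one run, and this run traces $[o,v]$. Write $p(v)=p_n$ and $c_v=c_n$. Spelling each $s_i$ in $M_{p_{i-1}}$, and treating each $t_q$ as a letter, gives a word $w_v$ with value $c_v$.

**Theorem 4.1.** *For every plan, the language*
$$L=\bigcup_v w_vM_{p(v)}$$
*is a structure on $G$, and $\Phi[L]_v={}^{c_v}[M_{p(v)}]$. If every $M_p$ is synchronous, then so is $L$.*

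*Proof.* Replace each arrow $p\to q$ by an automaton for $M_p(S_{pq})t_q$. From each node $p$, let an automaton for $M_p$ lead to acceptance. The result accepts $L$, so $L$ is regular. Since $w_vM_{p(v)}$ maps bijectively to $X_v$, evaluation is onto and finite-to-one.

Let $w\in w_vM_{p(v)}$ and $w'\in w_{v'}M_{p(v')}$ have values within distance $r$, and take $D$ from Lemma 3.1. Let $m$ be the vertex of $[v,v']$ nearest to $o$. Both runs extend the run to $m$, so
$$w=w_m\,u\,y,\qquad w'=w_m\,u'\,y',\qquad u,u'\in M_{p(m)}.$$
Here $y$ consists of one block $t_qu_q$, with $u_q\in M_q$, for each edge of $[m,v]$. In the path $w$, each block starts in the gate of its edge.

By Lemma 3.1(1), there are at most $D$ blocks, and each starts and ends within $D$ of $\overline w$. The finitely many languages $M_q$ have uniqueness, so the blocks have bounded length. Thus $y$ has bounded length, and so does $y'$.

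It follows that $\overline u$ and $\overline{u'}$ are boundedly close. Hence $u$ and $u'$ fellow travel uniformly, and so do $w$ and $w'$. This is synchronous if $M_{p(m)}$ is.

Finally, $w_vM_{p(v)}\subset L$, so the structure ${}^{c_v}M_{p(v)}$ on $G_v$ follows $L$. ∎

The requirement on a plan is easy to meet. Suppose a node $p$ has been given its data, and let $E$ be a standard edge leaving $V_p$. By Lemma 2.3, choose an $M_p$-rational transversal for $G_{V_p}/G_E$. If $p\ne p_0$, delete the element $s$ with $sE=E_p^*$, if there is one. Call the result $U(p,E)$. The requirement holds at $p$ provided that, for each $E$, the labels of the arrows from $p$ to nodes carrying $E$ partition $U(p,E)$.

*Proof of Theorem 3.2 (density).* Let $\sigma\in\prod_v\mathfrak A(G_v)$, and let $T_0$ be a finite subtree containing $o$. We build a plan whose structure agrees with $\sigma$ on $T_0$. Its nodes are the standard edges and the vertices of $T_0$, with $o$ as start node.

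The node $E$ carries the edge $E$ and a structure in $\sigma_{V_E}$. For each standard edge $E'$ leaving $V_E$, it has an arrow to the node $E'$, labelled $U(E,E')$.

We treat the vertices of $T_0$ working outward from $o$, with $c_o=1$. At the vertex $v=c_vV_v$, choose $M_v\in(c_v^{-1}\sigma)_{V_v}$. Each edge leaving $v$ and pointing away from $o$ is $c_vsE$ for a unique $E$ and a unique $s\in U(v,E)$. If it ends at a vertex $v'$ of $T_0$, put
$$E_{v'}=E,\qquad c_{v'}=c_vst_E,$$
and draw an arrow $v\to v'$ labelled $\{s\}$. This uses finitely many elements of $U(v,E)$. The rest form a rational set, which labels an arrow from $v$ to the node $E$.

This is a plan. By Theorem 4.1, its structure $L$ satisfies $\Phi[L]_v=\sigma_v$ for all $v\in T_0$. If $\sigma\in\prod_v\mathrm S\mathfrak A(G_v)$, choose every $M_p$ synchronous. Then $L$ is synchronous too. ∎

## 5. The image

For an edge $e$, let $T_e$ be the set of vertices on its terminal side. The next definition is modelled on Cannon's cone types [C].

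*Definition.* Let $\sigma\in\prod_v\mathfrak A(G_v)$. If $E$ is standard and $gE$ points away from $o$, the *view* from $(g,E)$ is the pair $\bigl(E,\ (g^{-1}\sigma)|_{T_E}\bigr)$. The family $\sigma$ is *regular* if:

1. it has finitely many views;
2. for each $c\in G$, each view $q$ and each standard edge $E$, with $V=\partial_0E$, the set of $s\in G_V$ for which $(cs,E)$ has view $q$ is $(c^{-1}\sigma)_V$-rational.

**Theorem 5.1.** *The map $\Phi$ is a bijection from $\mathfrak A(G)$ to the set of regular families, and every class is represented by the structure of a plan. Moreover,*
$$\mathrm S\mathfrak A(G)=\Phi^{-1}\Bigl(\prod_v\mathrm S\mathfrak A(G_v)\Bigr).$$

*Proof.* Let $\sigma=\Phi[L]$, and take $D$ from Lemma 3.1 for the letters of $L$. We claim that the view from $(g,E)$ depends only on $E$ and $\theta_L(g)$.

Suppose $\theta_L(g)=\theta_L(g')$. Put $k=g'g^{-1}$ and let $v\in T_{gE}$. Let $\Gamma$ be the set of $L$-segments that start within $D$ of $g$. Since $g\in X_{gE}$, Lemma 3.1(2) shows that every point of $X_v$ is the terminal point of a path of $\Gamma$. Now $X_v$ is a right coset of $G_v$, so $G_v$ lies within bounded distance of it. By Lemma 2.1(2) and $(*)$, $L_v$ follows $\Gamma$. By $(**)$ and Lemma 2.1(2), $k\Gamma$ follows $L$. Hence ${}^kL_v$ follows $L$, which means ${}^k\sigma_v=\sigma_{kv}$. This proves the claim, and with it (1).

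For (2), take $M\in(c^{-1}\sigma)_V$. With $c$ and $\delta^{-1}$ treated as letters, the regular languages $cM$ and $P_\xi\delta^{-1}$ follow $L$. By Lemma 2.2, each set $\{s\in G_V:(\xi,\delta)\in\theta_L(cs)\}$ is $M$-rational. Hence so are the fibers of $s\mapsto\theta_L(cs)$. The set in (2) is a union of such fibers, less the finitely many $s$ for which $csE$ points toward $o$. Thus $\sigma$ is regular.

Conversely, let $\sigma$ be regular. We build a plan whose nodes are a start node and the views, where the view $(E,\tau)$ carries $E$. At the start node put $c=1$. At a node $p=(E,\tau)$, choose $(g,E)$ with view $p$ and put $c=gt_E$. In either case, choose $M_p\in(c^{-1}\sigma)_{V_p}$. Assign each $s\in U(p,E')$ to an arrow from $p$ to the view from $(cs,E')$. By (1) and (2), this is a plan.

For $p=(E,\tau)$, neither $[M_p]$ nor the view assigned to $s$ depends on the choice of $g$. Both can be read from $\tau$, because $t_EV_p\in T_E$ and $t_EsT_{E'}\subset T_E$. By induction along runs, $p(v)$ is therefore the view from $(c_vt_{p(v)}^{-1},E_{p(v)})$ for every $v\ne o$. It follows that ${}^{c_v}[M_{p(v)}]=\sigma_v$ for all $v$. By Theorem 4.1, the structure of the plan induces $\sigma$.

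If all the $\sigma_v$ are synchronous, we may choose every $M_p$ synchronous. The remaining assertions now follow from the injectivity of $\Phi$. ∎

**Theorem 5.2** (Neumann–Shapiro). *Restriction to the standard vertices gives bijections*
$$\mathrm B\mathfrak A(G)\to\prod_V\mathrm B\mathfrak A(G_V),\qquad \mathrm{BS}\mathfrak A(G)\to\prod_V\mathrm{BS}\mathfrak A(G_V).$$

*Proof.* Since $\Phi$ is injective and equivariant, $L$ is asynchronously biautomatic exactly when $\Phi[L]$ is fixed by $G$. A fixed family $\sigma$ amounts to a choice of a $G_V$-fixed class at each standard vertex $V$, that is, to a point of $\prod_V\mathrm B\mathfrak A(G_V)$. For such a $\sigma$, take the plan from the density proof with $T_0=\{o\}$. It has $[M_p]=\sigma_{V_p}$ at every node, so its structure induces $\sigma$ everywhere. This gives the first bijection.

The second map is a restriction of the first, so only its surjectivity remains. Suppose each $\sigma_V$ contains a biautomatic structure $M_V$, which we may take with uniqueness. Use $M_V$ at every node of this plan with $V_p=V$. We will adjust the lengths of the *syllables*, the factors into which the letters $t_q$ divide a word.

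For an arrow $E\to E'$, put $V=V_E$, $F=G_{E^*}$ and $F'=G_{E'}$. Let $N$ consist of the words $u\in M_V$ that have least length in $M_V(F\overline uF')$. To recognize $M_V-N$, use the automaton of Lemma 2.2, reading the two words in step, starting at $\delta\in F$ and accepting at $\delta\in F'$, and require the second word to end strictly earlier. Biautomaticity supplies the bound on $\delta$. So $N$ is regular.

The regular language $FNF'$ follows $M_V$ and maps finite-to-one onto $G_V$. On the arrow $E\to E'$, spell the elements of $U(E,E')$ by words of $FNF'$ in place of $M_V$. Doing this for all such arrows gives a language $L^\circ$ that maps finite-to-one onto $G$. It is regular by Lemma 2.2.

In any translate of a path of $L^\circ$, a syllable between consecutive edges $e,e'$ runs from $X_et_E$ to $X_{e'}$. These are left cosets of $F$ and $F'$, so they determine the double coset containing its value. *The length of the syllable therefore depends only on $e$ and $e'$.*

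Consider two translates of paths of $L^\circ$ whose initial points are within distance $r$ and whose terminal points are within distance $r$. They trace geodesics $[a,b]$ and $[a',b']$ in $T$, and Lemma 3.1(1) applies to $[a,a']$ and $[b,b']$. If these last two share an edge, then all four endpoints lie near its gate, and both paths have bounded length.

Otherwise, let $[m,m']$ be the shortest path, possibly a single vertex, from $[a,a']$ to $[b,b']$. Both $[a,b]$ and $[a',b']$ run through it. As in Theorem 4.1, the portions before the syllable at $m$ and after the syllable at $m'$ have bounded length.

At each vertex $v$ of $[m,m']$, the two syllables lie in $X_v$ and have boundedly close initial points and terminal points. They synchronously fellow travel, by biautomaticity of the relevant $M_V$. By Lemma 2.1(1), applied to the excess of the longer one, their lengths differ by a bounded amount. Except at $m$ and $m'$, their lengths are equal. So the total time lag is bounded, and the two paths synchronously fellow travel.

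Thus $L^\circ$ is biautomatic. For each $v$ it contains $xM_{p(v)}$ for some word $x$ of value $c_v$, so it induces $\sigma$. ∎
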